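# The Exact Recovery Threshold of Erdős–Rényi Graph Matching for Arbitrary Edge Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when the hidden vertex correspondence between two correlated Erdős–Rényi graphs can be recovered exactly. For sparse, significantly correlated graphs, Cullina and Kiyavash located the threshold within a factor of two. Later work closed this gap under stronger hypotheses, and found the threshold of the symmetric subsampling model within a factor $1+o(1)$.

We determine the threshold for every joint edge distribution. It is $n\min(q,I/2)=\log n$, where $q$ is the exponent of Cullina and Kiyavash and $I$ is the mutual information per vertex pair. Either term can be the smaller. We also go beyond first order. The condition on $nq$ is located within an additive $O(1)$ in all cases, and within $O(1/\log n)$ for dense graphs. Above this window we find the optimal success probability up to $o(1)$.

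## 1. Introduction

In graph matching, or deanonymization, two correlated graphs $G_a$ and $G_b$ share a vertex set, and the labels of $G_a$ have been shuffled. The task is to undo the shuffle. We ask when this can be done without a single error, with no limit on computation.

Let $p_{xy}$ be the probability that a vertex pair has edge indicator $x$ in $G_a$ and $y$ in $G_b$, and let
$$q=\left(\sqrt{p_{11}p_{00}}-\sqrt{p_{10}p_{01}}\right)^2 .$$
Cullina and Kiyavash [1] proved that $nq\ge 2\log n+\omega(1)$ suffices. For sparse, significantly correlated graphs they gave a converse at half this value. Later results [2, 3] show that the constant is $1$ in important special cases. They do not give the threshold of the general model, and outside a sparse regime they locate $nq$ only within $o(\log n)$.

We address both points. There are two obstructions to recovery.

- The first is local: a cyclic shift of a few vertices may fit the data as well as the truth. This happens at $nq=\log n$. Transpositions are too rare to give the precision we need, so our converse uses cycles of growing length.
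- The second is global: the graphs may carry fewer than $\log n!$ nats about the permutation. For some asymmetric or negatively correlated pairs this obstruction is the binding one.

We prove that recovery is possible once both are absent.

Section 2 reviews earlier work and Section 3 sets up the model. The results are in Section 4. Achievability is proved in Section 5 and the converse in Section 6. Section 7 treats negative correlation, and Section 8 lists what remains open.

## 2. Related Work

Pedarsani and Grossglauser [4] gave the first sufficient condition for exact recovery, and Cullina and Kiyavash improved it in [1]. In [2] the latter authors showed that $np_{11}\ge\log n+\omega(1)$ suffices, matching their converse, provided that
$$1-p_{00}=O(1/\log n),\qquad \frac{p_{10}p_{01}}{p_{11}p_{00}}=O(1/\log^3 n).\tag{1}$$

The closest result to ours is that of Wu, Xu and Yu [3], restated as Theorem 3 below. They also point out that mutual information gives a necessary condition; see also Hall and Massoulié [5]. Ameen and Hajek [6] give first-order converses for asymmetric subsampling. For Gaussian weights with correlation $\rho$, Ganassali [7] proved achievability for $n\rho^2\ge(4+\delta)\log n$. He used transpositions to prove a converse for $n\rho^2\le 4\log n-\log\log n-\omega(1)$.

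Several of our tools are borrowed:

- The first bound in Lemma 5 and the isolated-vertex converse are from [1].
- The trace formula behind the second bound in Lemma 5 is from [8].
- Bounding the true and competing scores separately for distant permutations follows [3].
- Lemma 3(b) is the information-spectrum converse of channel coding [9].
- Second-moment arguments for long paths with constrained partial sums were used by Ding [10], and by Ding, Wu, Xu and Yang [11] for planted matchings with independent weights. Section 6 adapts this idea to the dependent scores of graph matching.

## 3. Model

### 3.1 Notation

Let $N=\binom n2$. A graph on $[n]$ is a function $\binom{[n]}2\to\{0,1\}$. A permutation $\pi$ of $[n]$ induces a permutation $\sigma$ of the vertex pairs. The *support* of $\pi$ is the set of vertices it moves. A *cell* is an element of $\{0,1\}^2$.

Logarithms are natural, $\Phi$ is the standard normal distribution function, and $c,C$ are positive constants that may change from line to line. Inequalities are asserted for large $n$. To prove a limit it is enough to prove it along a further subsequence of any subsequence, and we use this to split into cases.

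Put
$$f(z)=z\log z-z+1=(z-1)^2\int_0^1\frac{1-t}{1+t(z-1)}\,dt\le (z-1)^2 .$$
For $B\ge2$ and $0\le z\le B$,
$$f(z)\ge c\,\frac{\log B}{B}(z-1)^2,\qquad z\log^2z\le C(\log B)f(z).\tag{2}$$
The first inequality holds because the integral decreases in $z$. For the second, $z\log^2 z/f(z)$ is bounded on $[0,8]$, and $f(z)\ge\frac12z\log z$ for $z\ge8$.

### 3.2 The Deanonymization Problem

The variables $(G_a(e),G_b(e))$, $e\in\binom{[n]}2$, are i.i.d. with law $\mathbf p=(p_{xy})$, which may depend on $n$ arbitrarily. We write $(G_a,G_b)\sim ER(n,\mathbf p)$, and denote the marginals by $p_{x*}$ and $p_{*y}$.

A deanonymizer sees $G_b$ and a copy of $G_a$ relabeled by a uniformly random permutation, and must output that permutation. Let $P^*$ be the largest achievable probability of success.

If $q=0$, the graphs are independent and $P^*=1/n!$. We assume $q>0$ throughout.

### 3.3 Correlated Erdős–Rényi Graphs

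Let $L(x,y)=p_{xy}/(p_{x*}p_{*y})$. Let $I$ and $V$ be the mean and variance of $\log L$ under $\mathbf p$. Define
$$\nu=n\sqrt{p_{00}p_{01}p_{10}p_{11}},\qquad \nu_*=1+\min(\nu,\log n).$$
The two obstructions are measured by
$$\zeta=\nu_*\,(nq-\log n),\qquad \gamma=\frac{NI-\log n!}{\sqrt{NV}} .$$
If $V=0$, set $\gamma=+\infty$ when the numerator is positive and $\gamma=-\infty$ otherwise.

Let $\rho$ be the correlation coefficient of $\mathbf p$, and let $\mathbb E_0$ be expectation under the product of the marginals. Then $L=1+\rho\chi_a(x)\chi_b(y)$, where $\chi_a,\chi_b$ are the standardized edge indicators. We have $\mathbb E_0(L-1)^2=\rho^2$ and $I=\mathbb E_0f(L)$. Also,
$$|\rho|=\sqrt q\left(\sqrt{L(0,0)L(1,1)}+\sqrt{L(0,1)L(1,0)}\right).\tag{3}$$

**Lemma 1.** *We have $q\le I\le\rho^2\le4q(\max L)^2$. If $q\ge1/n$, then $V\le CI\log n$. If also $NI\ge\log n!+n/2$, then $\gamma\to\infty$.*

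*Proof.* Let $K=(\sqrt{p_{xy}})$. The matrix $KK^T$ has trace $1$ and determinant $q$. Call its eigenvalues $\eta\ge 1-\eta$, so that $q=\eta(1-\eta)$. By Jensen's inequality,
$$I\ge-2\log\sum_{x,y}\sqrt{p_{x*}}\,K_{xy}\sqrt{p_{*y}}\ge-\log\eta\ge q .$$
The next two inequalities follow from $f(z)\le(z-1)^2$ and (3).

Since $L(x,y)\le1/p_{x*}\le1/q$, the bound on $V$ follows from (2). In the last claim, $\gamma\ge (NI-\log n!)/\sqrt{CNI\log n}$. This expression increases with $NI$, so it is at least $c\sqrt n/\log n$. ∎

The singular value decomposition of $K$ lets us treat all regimes together. Complementing either graph leaves $P^*,q,\nu,I,V$ unchanged.

Suppose first that $K$ is neither diagonal nor antidiagonal. Its leading singular vectors are then positive, and their entrywise squares are distributions $Q_a,Q_b$ on $\{0,1\}$. After complementing, we may assume $\alpha=Q_a(1)\le\frac12$ and $\beta=Q_b(1)\le\frac12$. Put
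$$Q=Q_a\otimes Q_b,\qquad \varphi(x)=\frac{x-\alpha}{\sqrt{\alpha(1-\alpha)}},\qquad \psi(y)=\frac{y-\beta}{\sqrt{\beta(1-\beta)}} .$$
The decomposition reads
$$p_{xy}=\eta\,Q(x,y)\,h(x,y)^2,\qquad h=1+r\varphi(x)\psi(y)\ge0,\qquad r^2=\frac{1-\eta}{\eta}.\tag{4}$$
Let $\tau=h(1,1)$ and $B=\max(2,\tau)$.

If $K$ is diagonal or antidiagonal, complement so that $G_a=G_b$ and $p_{11}\le\frac12$, and set $\tau=B=\infty$. We use these normalizations in Lemma 2 and in Sections 5 and 6.

**Lemma 2.** *Suppose $q\to0$. Then $\eta=1-q+O(q^2)$, and the following hold.*

*(a) If $\tau<\infty$, then $r^2\sim q$, $h\le B$, $h(0,0)\to1$, $p_{00}\ge\frac15$, $L\le B^2/\eta$, and $p_{x*}p_{*y}\le Q(x,y)+3r^2$.*

*(b) If $\tau\ge2$, then the correlation is positive, $\nu=O(nq/\tau)$, and*
$$q\le p_{11}\le(1+O(q))(1-1/\tau)^{-2}q .$$

*(c) If $\tau\to\infty$, then $p_{1*}p_{*1}=o(p_{11})$ and $I/q\to\infty$.*

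*Proof.* The case $G_a=G_b$ is immediate, so assume (4). Note that $q=\eta^2r^2$.

(a) Averaging $h$ over either argument under $Q$ gives $1$. Hence $h(x,y)\le1/\max(Q_a(x),Q_b(y))$, and so $h\le B$. We have $|\varphi(0)\psi(0)|\le1$ and $Q(0,0)\ge\frac14$, which gives the claims about the cell $(0,0)$. Finally, $p_{x*}=\eta Q_a(x)(1+r^2\varphi(x)^2)$ lies between $\eta Q_a(x)$ and $Q_a(x)+r^2$, and likewise for $p_{*y}$.

(b) Here $r>0$, so the correlation is positive and $q\le p_{11}$. By (4), $\alpha\beta(\tau-1)^2\le r^2$. Substitute this into $p_{11}=\eta\alpha\beta\tau^2$, and into
$$\nu=n\eta^2\alpha(1-\alpha)\beta(1-\beta)\prod_{x,y}h(x,y)\le 8n\alpha\beta\tau.\tag{5}$$

(c) Since $\alpha,\beta\le1/\tau$, we have $p_{1*}p_{*1}\le(\alpha+r^2)(\beta+r^2)=o(p_{11})$. The cell $(1,1)$ alone contributes at least $p_{11}(\log L(1,1)-1)$ to $I=\mathbb E_0f(L)$. ∎

## 4. Results

The main theorem places no condition on the density, symmetry or sign of correlation.

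**Theorem 1.** *Let $(G_a,G_b)\sim ER(n,\mathbf p)$.*

1. *If $\zeta\to+\infty$, then $P^*=\Phi(\gamma)+o(1)$.*
2. *If $\zeta\to-\infty$, then $P^*=o(1)$.*
3. *In all cases, $P^*\le\Phi(\gamma)+o(1)$.*

For bounded $\nu$ we obtain a necessary and sufficient condition.

**Theorem 2.** *Suppose $\nu=O(1)$. Then $P^*\to1$ if and only if $nq-\log n\to\infty$ and $\gamma\to\infty$.*

To first order, Theorem 1 takes the following form.

**Corollary 1.** *Fix $0<\delta<1$. If $n\min(q,I/2)\ge(1+\delta)\log n$, then $P^*\to1$. If $n\min(q,I/2)\le(1-\delta)\log n$, then $P^*\to0$.*

*Proof.* In the first case $\zeta\to\infty$, and $\gamma\to\infty$ by Lemma 1. In the second case, if $nq\le(1-\delta)\log n$ then $\zeta\to-\infty$. Otherwise $NI\le(1-\delta)n\log n$ and $NV=O(n\log^2n)$, so $\gamma\to-\infty$. ∎

In the two settings studied most, the local obstruction alone decides the outcome.

**Corollary 2.** *Suppose that either*

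*(i) $p_{00}\to1$ and $p_{10}p_{01}/(p_{11}p_{00})\to0$, or*

*(ii) $p_{10}=p_{01}$ and $\rho>0$.*

*Then $P^*\to1$ if $\zeta\to+\infty$, and $P^*\to0$ if $\zeta\to-\infty$.*

*Proof.* We show that $nq\ge\log n$ forces $\gamma\to\infty$. By Lemma 1 we may assume $nq\le3\log n$.

In case (i), $1/L(1,1)=1-p_{00}+p_{10}p_{01}/p_{11}\to0$. So $I/q\to\infty$ as in Lemma 2(c), and Lemma 1 applies.

In case (ii), $\chi_a=\chi_b=\chi$, with $\chi(0)\chi(1)=-1$ and $\chi(0)+\chi(1)=\mathbb E\chi^3$. Under the probability weights $p_{x*}p_{*y}(L-1)^2/\rho^2$, the mean of $L-1$ is $u=\rho(\mathbb E\chi^3)^2\ge0$. Apply Jensen's inequality to the integral formula for $f$, and use $f(z)\ge2(\sqrt z-1)^2$ for $z\ge1$. This gives
$$I\ge\rho^2\int_0^1\frac{1-t}{1+tu}\,dt\ge\frac{2\rho^2}{(1+\sqrt{1+u})^2}.$$
Next, $L(0,0)L(1,1)=(1+\rho)^2+u$ and $L(0,1)=L(1,0)=1-\rho$. So (3) gives $\rho/\sqrt q\ge\sqrt{1+u}+1-\rho$. Therefore $I\ge2q/(1+\sqrt q)^2$, and
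$$NI\ge n\log n-o(n)\ge\log n!+n/2 .$$
Lemma 1 applies again. ∎

Case (i) is the regime of the main theorem of [1]. Case (ii) is the symmetric subsampling model, for which the best previous result at general densities is the following.

**Theorem 3 (Wu, Xu and Yu [3, Theorem 4]).** *In the symmetric subsampling model, fix $\delta>0$. If $nq\ge(1+\delta)\log n$, then $P^*\to1$. If $nq\le(1-\delta)\log n$, then $P^*\to0$.*

Corollary 2 replaces the margin $\delta\log n$ by $\omega(1/\nu_*)$. For example, if both graphs have density $\frac12$, then $q=\rho^2/4$ and the transition occurs at
$$n\rho^2=4\log n+O(1/\log n).$$
In particular, there is no $\log\log n$ term and no constant term.

Corollary 2 also shows how far the criterion of [2] extends. In case (i), write $q=p_{11}p_{00}(1-t)^2$ with $t^2=p_{10}p_{01}/(p_{11}p_{00})$. Then $np_{11}\ge\log n+\omega(1)$ suffices whenever $1-p_{00}+t=O(1/\log n)$. If $(1-p_{00}+t)\log n\to\infty$, it does not suffice when the $\omega(1)$ term grows slowly enough. So the exponent $3$ in (1) can be lowered to $2$, and no further.

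### 4.1 MAP Estimation

Relabel so that the identity is the correct answer. The posterior probability of $\pi$ is proportional to
$$W(\pi)=\prod_e L(G_a(\sigma e),G_b(e)).$$
Call $\pi\ne\mathrm{id}$ a *rival* if $W(\pi)\ge W(\mathrm{id})$, and put $Z=\sum_\pi W(\pi)/W(\mathrm{id})$.

Let $\Delta(\pi)$ be the number of common edges of $G_a\circ\sigma$ and $G_b$, minus that of $G_a$ and $G_b$. Permuting $G_a$ preserves the margins of the table of cell counts. So the counts of $(1,1)$ and $(0,0)$ change by $\Delta(\pi)$, and the other two change by $-\Delta(\pi)$. Under positive correlation, the rivals are therefore exactly the $\pi\neq\mathrm{id}$ with $\Delta(\pi)\ge0$.

**Lemma 3.**

*(a) $P^*\ge P[\text{there is no rival}]$.*

*(b) $P^*\le P[W(\mathrm{id})\ge n!/n]+1/n$.*

*(c) $P^*\le(\mathbb E[1/Z])^{1/2}$.*

*Proof.* (a) The MAP estimator succeeds when there is no rival.

(b) Given the hidden permutation, the value of $W$ at that permutation is the density of the observation with respect to a pair of independent graphs. Under that independent law, the $n!$ decision regions have total probability $1$. So the probability of succeeding while the density is below $n!/n$ is at most $(1/n!)(n!/n)$.

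(c) Let $\mu$ be the posterior. Then $P^*=\mathbb E\max\mu\le(\mathbb E\sum_\pi\mu(\pi)^2)^{1/2}$. The last expectation is the mean posterior mass of the true permutation, which is $\mathbb E[1/Z]$. ∎

**Lemma 4.** *If $nq=\Theta(\log n)$, $\max L=O(1)$ and $|x_n|\le\log^3n$, then*
$$P[\log W(\mathrm{id})\ge\log n!+x_n]=\Phi(\gamma)+o(1).$$

*Proof.* We first bound $V$ from below. Let $\delta=p_{11}p_{00}-p_{10}p_{01}$, so that $|\delta|\ge q$. Two opposite cells have $L>1$, and each satisfies $p_{xy}(L-1)^2\ge\delta^2/(p_{x*}p_{*y})$. The product of these two lower bounds is $\delta^2\rho^2\ge q^3$. Hence $\operatorname{Var}L\ge q^{3/2}-\rho^4\ge\frac12q^{3/2}$, by Lemma 1. As $L$ is bounded above, $V\ge c\operatorname{Var}L$. Thus $NV\ge\sqrt n$, and $x_n=o(\sqrt{NV})$.

Now $\log W(\mathrm{id})$ is a sum of $N$ independent copies of $\log L$, and $|\log L(x,y)|\le\log(1/p_{xy})$. For any fixed $c>0$, cells with $|\log L-I|>cn^{1/4}$ therefore contribute $o(1/N)$ to $V$. So Lindeberg's condition holds, and the central limit theorem gives the claim. ∎

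## 5. Proof of Achievability

We rule out rivals according to the size of their support. For small supports we sharpen the Chernoff bound of [1] by an anticoncentration factor. For large supports we compare $W(\pi)$ and $W(\mathrm{id})$ with a fixed level.

### 5.1 Cycle combinatorics

Let $\pi$ have support $S$, with $|S|=m$. Let $E_S$ be the set of pairs that meet $S$, and let $W_S$ be the part of the product $W$ indexed by $E_S$. Then $\pi$ is a rival if and only if $W_S(\pi)\ge W_S(\mathrm{id})$. We have $|E_S|=m(2n-m-1)/2$, and $\sigma$ fixes at most $m/2$ pairs of $E_S$. At most $n^m$ permutations have a support of size $m$.

Define $A(\pi)=\mathbb E\sqrt{W(\pi)/W(\mathrm{id})}$. By Markov's inequality, $P[\pi\text{ is a rival}]\le A(\pi)$.

**Lemma 5.** *We have*
$$A(\pi)\le e^{-qm(n-m/2-1)},\qquad \mathbb EW_S(\pi)\le e^{n\rho^2+N\rho^4},\qquad \mathbb EW(\pi)\le e^{\rho^2(n-m)^2/2}\,\mathbb EW_S(\pi).$$

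*Proof.* Each expectation factors over the cycles of $\sigma$. A cycle of length $l$ contributes $\operatorname{tr}(KK^T)^l=\eta^l+(1-\eta)^l$ to $A(\pi)$. This is $1$ for $l=1$, and at most $(1-2q)^{l/2}\le e^{-ql}$ for $l\ge2$.

For the other two expectations, $K$ is replaced by $(p_{xy}/\sqrt{p_{x*}p_{*y}})$, whose singular values are $1$ and $|\rho|$. A cycle then contributes $1+\rho^{2l}$. ∎

**Lemma 6.** *If $nq=\Theta(\log n)$, $\nu\ge1$ and $2\le m\le n/2$, then*
$$P[\pi\text{ is a rival}]\le \frac{C\,A(\pi)}{\sqrt{m\nu_*}} .$$

*Proof.* Let $P^\pi$ have density $\sqrt{W(\pi)/W(\mathrm{id})}/A(\pi)$ with respect to $P$. It is proportional to
$$\prod_eK(G_a(e),G_b(e))\,K(G_a(\sigma e),G_b(e)).$$
We claim that
$$\max_iP^\pi[\Delta(\pi)=i]\le C/\sqrt{m\nu}.\tag{6}$$

Choose $U\subseteq S$ with $|U|\ge m/3$ and $U\cap\pi(U)=\varnothing$. A *site* is a pair $\{v,j\}$ with $v\in U$ and $j\notin S$. Call it *quiet* if $G_a(\{\pi v,j\})=G_b(\{\pi^{-1}v,j\})=0$.

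Condition on both graphs at all pairs other than sites. This determines which sites are quiet, and it makes the sites independent. A quiet site takes the value $(x,y)$ with probability proportional to $K_{x0}K_{xy}K_{0y}$, and it contributes $-xy$ to $\Delta(\pi)$. The normalizing constant is $(KK^TK)_{00}\le1$. So $xy=1$ has probability at least $\nu/n$, and $xy=0$ has probability at least $p_{00}^{3/2}\ge5^{-3/2}$.

If at least $mn/60$ sites are quiet, their total contribution is minus a binomial variable of variance at least $cm\nu$. Every atom of such a variable has mass at most $C/\sqrt{m\nu}$.

To count quiet sites, let $v$ lie in a cycle of $\pi$ of length $l$. Consider the $2l$ edge indicators between this cycle and $j$. By (4), their law is a product of copies of $Q_a$ and $Q_b$, reweighted by a cyclic product of $2l$ factors $h$. The two indicators that define quietness are three steps apart. Summing out the others shows that the site is quiet with probability
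$$Q(0,0)\,\frac{(1+r^3\varphi(0)\psi(0))(1+r^{2l-3}\varphi(0)\psi(0))}{1+r^{2l}}\ge\frac15 .$$
Different $j\notin S$ are independent under $P^\pi$. By Hoeffding's inequality, at least $mn/60$ sites are quiet with probability at least $1-e^{-cn}$. This proves (6).

Let $t\in(0,1)$ be such that $t^2$ is the ratio of the smaller of $p_{11}p_{00}$ and $p_{10}p_{01}$ to the larger. On the event that $\pi$ is a rival, $\Delta(\pi)$ has a fixed weak sign and $\sqrt{W(\mathrm{id})/W(\pi)}=t^{|\Delta(\pi)|}$. Undoing the change of measure and using (6),
$$P[\pi\text{ is a rival}]\le\frac{C\,A(\pi)}{(1-t)\sqrt{m\nu}} .$$
Finally, $\nu(1-t)^2=tnq$. Considering $t\le\frac12$ and $t>\frac12$ separately, this is at least $\min(\nu/4,nq/2)\ge c\nu_*$. ∎

### 5.2 Permutations with large support

Call a permutation *distant* if it moves at least $n/\log^3n$ vertices. For such $m$ we have $\binom nm\le(e\log^3n)^m$. Thus events of probability $n^{-cm}$, one for each set $S$ of size $m$, have total probability $o(1)$ over all these sizes.

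**Lemma 7.** *If $\log n\le nq\le3\log n$ and $\tau\to\infty$, then with probability $1-o(1)$ there is no distant rival.*

*Proof.* By Lemma 2, the correlation is positive and $\mu:=|E_S|p_{11}\ge\frac13m\log n$. The number of common edges in $E_S$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. So we may assume that this occurs for no $S$ of the sizes in question.

A rival with support $S$ must then create at least $\mu/2-m/2$ common edges on pairs not fixed by $\sigma$. Split these pairs into three classes so that $e$ and $\sigma e$ never share a class. Within a class, all the variables $G_a(\sigma e)$ and $G_b(e)$ are independent. So the number of common edges in the class is binomial, with mean at most $|E_S|p_{1*}p_{*1}=o(\mu)$.

Some class must have at least $\mu/7$ common edges. This has probability at most $3(o(1))^{\mu/7}\le n^{-2m}$. A union bound over permutations finishes the proof. ∎

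**Lemma 8.** *Suppose $\log n\le nq\le3\log n$, $\tau=O(1)$, and $\gamma$ is bounded below. Then the probability that $\log W(\mathrm{id})\ge\log n!+\log^3n$ and a distant rival exists is $o(1)$.*

*Proof.* By Lemmas 1 and 2, $\rho^2=O(I)$ and $\rho^2\le C_0(\log n)/n$ for some constant $C_0\ge1$. So $\mathbb EW_S(\pi)\le e^{O(\log^2n)}$. Put $c_0=1/(2C_0)$ and $k=n-m$.

*Case $k\le c_0n$.* At most $n!/k!$ permutations have $k$ fixed points. By Lemma 5 and Markov's inequality, the probability that one of these permutations has $W(\pi)\ge n!\,e^{\log^3n}$ is at most
$$e^{O(\log^2n)-\log^3n}\sum_{k\le c_0n}\frac{e^{\rho^2k^2/2}}{k!}.$$
Terms with $k\le\sqrt n$ are at most $n^{C_0}$. The others are at most $(en^{1/4}/k)^k\le1$. So the bound is $o(1)$.

*Case $k>c_0n$.* Since $\gamma$ is bounded below, $NI\ge(1-o(1))n\log n$. Also $|E_S|\ge N\frac mn(1+\frac kn)$. Hence
$$|E_S|\,I\ge(1+c_0-o(1))\,m\log n .$$
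For $0<s\le\frac12$, Taylor's theorem and the inequality $\max(z,\sqrt z)\log^2z\le C(z-1)^2$ give
$$\mathbb EL^{-s}\le1-sI+Cs^2\rho^2\le e^{-sI(1-Cs)} .$$
Taking $s$ to be a small constant, Chernoff's bound yields
$$P\left[W_S(\mathrm{id})\le n^{(1+c_0/2)m}\right]\le n^{-cm}.$$
So we may assume that this occurs for no $S$ in the present range. A rival then needs $W_S(\pi)\ge n^{(1+c_0/2)m}$. By Markov's inequality and a union bound, this has probability at most
$$\sum_{m\ge n/\log^3n}n^{-c_0m/2}e^{O(\log^2n)}=o(1).\qquad∎$$

### 5.3 Proof of Theorem 1, achievability part

Assume $\zeta\to\infty$. We show that $P^*\ge\Phi(\gamma)-o(1)$.

If $nq\ge3\log n$, Lemma 5 bounds the expected number of rivals by $\sum_{m\ge2}(ne^{-q(n/2-1)})^m=o(1)$.

Otherwise put $\varepsilon=nq-\log n$, so that $\varepsilon\log n\to\infty$. For $2\le m\le n/\log^3n$ we have $q(m/2+1)\le3/\log^2n\le\varepsilon/2$. Hence $n^mA(\pi)\le e^{-\varepsilon m/2}$.

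If $\varepsilon\to\infty$, these bounds sum to $o(1)$. If $\varepsilon$ is bounded, then $\nu\to\infty$. In that case Lemma 6 bounds the expected number of rivals in this range by
$$\frac C{\sqrt{\nu_*}}\sum_{m\ge2}\frac{e^{-\varepsilon m/2}}{\sqrt m}\le\frac C{\sqrt{\nu_*\varepsilon}}=\frac C{\sqrt\zeta}=o(1).$$

It remains to consider distant rivals. If $\tau\to\infty$, Lemmas 7 and 3(a) give $P^*\to1$. If $\tau$ is bounded and $\gamma$ is bounded below, Lemmas 8, 4 and 3(a) give $P^*\ge\Phi(\gamma)-o(1)$. If $\gamma\to-\infty$, there is nothing to prove. ∎

## 6. Proof of Converse

To show that $P^*\to0$, it is enough by Lemma 3(c) to show that $Z\to\infty$ in probability. When $\nu\to\infty$ and $nq=\log n+O(1)$, Lemmas 5 and 6 show that with high probability no rival has support of any fixed size. This is why we use long cycles.

We give each cyclic permutation a weight that is at most about its contribution to $Z$. The weight includes a penalty that controls the second moment. A spectral argument shows that the penalty costs little in the first moment.

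In Sections 6.1–6.3 we assume
$$\tfrac1{100}\log n\le nq\le3\log n,\qquad B=o(\log n),\qquad 2\le\ell\le\log^2n.\tag{7}$$
We put $d=n-2\ell$ and $\lambda=n\eta^d$.

### 6.1 Weights of cycles

Call a cell *small* if $h<1/\log^2n$ there. For binary vectors $a,b$ with the same index set, let
$$H(a,b)=\prod_jh(a(j),b(j)).$$
Define the *score* $X(a,b)=\log H(a,b)$ if no coordinate lies in a small cell, and $X(a,b)=-\infty$ otherwise.

Let $\tilde P=hQ$. This is a probability distribution on cells, and we use the same symbol for its $d$-fold product. Put $\kappa=d\,\tilde{\mathbb E}\log h=d\,\mathbb E_Qf(h)$.

**Lemma 9.** *We have $c(\log n)(\log B)/B\le\kappa\le C\log n$ and $\kappa/\log\log n\to\infty$. Moreover,*
$$\tilde P[X=-\infty]\le\frac C{\log n},\qquad \tilde{\mathbb E}\left[(X-\kappa)^2;\,X>-\infty\right]\le\frac{CB\kappa^2}{\log n}.$$

*Proof.* Since $d\,\mathbb E_Q(h-1)^2=dr^2=\Theta(\log n)$, the bounds on $\kappa$ follow from (2) and $f(z)\le(z-1)^2$. For each fixed $\delta>0$ we eventually have $B\le\delta\log n$, and then $\kappa\ge c\delta^{-1}\log(\delta\log n)$. This gives the limit.

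By Chebyshev's inequality, the small cells have $Q$-mass at most $4r^2$. So their $\tilde P$-mass is at most $4r^2/\log^2n$, and a union bound over coordinates gives the next claim.

Finally, (2) gives $\operatorname{Var}_{\tilde P}\log H\le C\kappa\log B\le CB\kappa^2/\log n$. ∎

Let $\pi$ be an $\ell$-cycle with support $S$, viewed as a directed cycle with arcs $v\to\pi v$. For $J\subseteq[n]\setminus S$, define the rows
$$a_v=(G_a(\{v,j\}))_{j\in J},\qquad b_v=(G_b(\{v,j\}))_{j\in J},$$
and write $X_{vw}=X(a_w,b_v)$. Thus each vertex $v$ has a score $X_{vv}$, and each arc $v\to w$ has a score $X_{vw}$.

If one of these $2\ell$ scores is $-\infty$, put $F_\pi^J=0$. Otherwise define
$$D=\sum_{v\in S}(X_{v,\pi v}-X_{vv}),\qquad T(R)=\sum_{v\in R}X_{vv}-\sum_{(v\to w)\in R}X_{vw}.$$
Here $R$ is a directed path in the cycle, possibly a single vertex. Let
$$\Lambda=\max_{\mathcal R}\sum_{R\in\mathcal R}\left(\frac\kappa2-T(R)\right),\qquad F^J_\pi=e^{D-|D|-\Lambda},$$
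where $\mathcal R$ ranges over families of vertex-disjoint paths, including the empty family. Then $F_\pi^J\le\min(1,e^{2D})$. Also, $\log F_\pi^J$ is $3$-Lipschitz in the vector of scores, with respect to the $1$-norm.

A *term* is a random variable of the form $h(G_a(e'),G_b(e))$. It is *mild* if it lies within $n^{-1/4}$ of $1$. The *internal* terms of $\pi$ are those with $e\subseteq S$ and $e'\in\{e,\sigma e\}$. Put $F_\pi=F_\pi^{[n]\setminus S}$ if all internal terms are mild, and $F_\pi=0$ otherwise. Let $Y=\sum_\pi F_\pi$, summed over all $\ell$-cycles.

When (4) is substituted into $W(\pi)/W(\mathrm{id})$, all factors other than $h^2$ cancel. So if $F_\pi>0$, this ratio is $(1+o(1))e^{2D}$, with $D$ computed on $J=[n]\setminus S$. Therefore
$$Z\ge1+Y/2.\tag{8}$$

The next lemma removes the dependence caused by pairs that join the supports of two cycles.

**Lemma 10.** *Let $\pi,\pi'$ be $\ell$-cycles, and let $J$ be a set of $d$ vertices outside both supports. Uniformly in these choices,*
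$$\mathbb EF_\pi\ge(1-o(1))\,\mathbb EF_\pi^J,\qquad \mathbb E[F_\pi F_{\pi'}]\le(1+o(1))\,\mathbb E[F^J_\pi F^J_{\pi'}].$$

*Proof.* Passing from $F_\pi^J$ to $F_\pi$ involves $O(\ell^2)$ further terms. These are the internal terms, and the *extra* terms from coordinates outside $S\cup J$. They depend only on pairs disjoint from $J$, so they are independent of the rows indexed by $J$.

The argument of a term has law $p_{xy}\le B^2Q(x,y)$, or law $p_{x*}p_{*y}\le Q(x,y)+3r^2$. Since $\mathbb E_Q|h-1|\le|r|$, every term satisfies
$$\mathbb E|h-1|\le n^{-1/2+o(1)}.\tag{9}$$
So with probability $1-o(1)$ all the further terms are mild. In that case $F_\pi=(1+o(1))F_\pi^J$. This proves the first claim.

For an extra term, put $\xi=|\log h|$ if its cell is not small, and $\xi=0$ if it is. A small cell forces $F_\pi=0$. So the Lipschitz property gives $F_\pi\le F_\pi^J\prod e^{3\xi}$, and likewise for $\pi'$.

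We use Finner's inequality [12]: if the $U_i\ge0$ are functions of independent variables, and each variable enters at most $k$ of them, then $\mathbb E\prod U_i\le\prod(\mathbb EU_i^k)^{1/k}$. Each vertex pair enters at most six extra terms of $\pi$ and $\pi'$. Outside small cells we have $1/\log^2n\le h\le\log n$, so
$$e^{18\xi}\le1+(\log n)^C|h-1| .$$
By (9), the product of all $O(\ell^2)$ factors $e^{3\xi}$ has expectation $1+o(1)$. ∎

### 6.2 The first moment

Take $|J|=d$. Let $\mathbb E_Q$ now denote expectation when all rows are independent, with $a_v\sim Q_a^{\otimes d}$ and $b_v\sim Q_b^{\otimes d}$. By (4), the true law of $(a_v,b_v)$ has density $\eta^dH(a_v,b_v)^2$ with respect to this law. Hence $\mathbb EF_\pi^J=\eta^{d\ell}g$, where
$$g=\mathbb E_Q\Big[e^{-|D|-\Lambda}\prod_{v\in S}H(a_v,b_v)H(a_{\pi v},b_v);\ \text{all scores finite}\Big].$$
There are $(1-o(1))n^\ell/\ell$ cycles of length $\ell$. By Lemma 10,
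$$\mathbb EY\ge(1-o(1))\,\lambda^\ell g/\ell.\tag{10}$$

**Lemma 11.** *We have $g\ge(\ell\kappa)^{-1}\exp(-C\ell B/\log n)$.*

*Proof.* Put $M=\lfloor\ell\kappa/4\rfloor$. When $X(a,b)$ is finite, put $k(a,b)=\lfloor\ell(X(a,b)-\kappa)\rfloor$. Attach a *height* in $[M]$ to each row, and define a matrix indexed by $\{0,1\}^d\times[M]$:
$$\Theta\big((a,i),(b,j)\big)=\sqrt{Q_a^{\otimes d}(a)\,Q_b^{\otimes d}(b)}\;H(a,b)\,\mathbf 1\{X(a,b)>-\infty,\ j-i=k(a,b)\}.$$

*Lower bound on the norm.* Let $w\in\ell^2(\mathbb Z)$ be the unit vector proportional to $\max(0,\min(i,M+1-i))$. It satisfies $\sum_i(w_{i+1}-w_i)^2\le C/M^2$. By the triangle inequality, for every integer $k$,
$$\sum_iw_iw_{i+k}=1-\tfrac12\sum_i(w_{i+k}-w_i)^2\ge1-Ck^2/M^2 .$$
Test $\Theta$ against the unit vectors $\sqrt{Q_a^{\otimes d}(a)}\,w_i$ and $\sqrt{Q_b^{\otimes d}(b)}\,w_j$. By Lemma 9,
$$\|\Theta\|\ge\tilde{\mathbb E}\left[1-Ck(a,b)^2/M^2;\ X>-\infty\right]\ge1-CB/\log n .$$
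Since $\Theta\Theta^T$ is positive semidefinite,
$$\operatorname{tr}(\Theta\Theta^T)^\ell\ge\|\Theta\|^{2\ell}\ge\exp(-C\ell B/\log n).$$

*Upper bound on the trace.* Expand the trace. It equals the $Q$-expectation of $\prod_vH(a_v,b_v)H(a_{\pi v},b_v)$, restricted to finite scores, times the number of choices of heights $i_v,j_v\in[M]$ such that
$$j_v-i_v=k(a_v,b_v),\qquad j_v-i_{\pi v}=k(a_{\pi v},b_v)\qquad(v\in S).$$
One height determines the rest, so there are at most $M$ choices.

Suppose that a choice exists. Summing the constraints around the cycle shows that the rounded vertex scores and the rounded arc scores have the same total. Each score is rounded down by less than $1/\ell$, so $|D|\le1$.

A path $R$ from $v$ to $v'$ has one more vertex than it has arcs. Telescoping along it gives
$$T(R)\ge\kappa+\frac{j_{v'}-i_v}{\ell}-1\ge\frac{3\kappa}4-1\ge\frac\kappa2 .$$
So $\Lambda=0$. It follows that $\operatorname{tr}(\Theta\Theta^T)^\ell\le eMg\le\ell\kappa g$. ∎

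### 6.3 The second moment

**Lemma 12.** *Let $\Gamma$ be a simple bipartite graph between $a$-rows and $b$-rows, with maximum degree at most $3$ and at most $4\ell$ edges. Uniformly in $\Gamma$,*
$$\mathbb E_Q\prod_{(a,b)\in\Gamma}H(a,b)\le1+o(1).$$

*Proof.* Consider one coordinate, and expand $\prod(1+r\varphi\psi)$ as a sum over sets of edges. A set with a node of degree one contributes zero. Any other nonempty set has $j\ge4$ edges, and at most $j/3$ nodes of degree three on each side.

We have $\mathbb E_Q\varphi^2=1$ and $|\mathbb E_Q\varphi^3|\le\alpha^{-1/2}$, and similarly for $\psi$. So such a set contributes at most $(|r|(\alpha\beta)^{-1/6})^j$ in absolute value.

By (4), $|r|(\alpha\beta)^{-1/2}\le2|\tau-1|\le2B$. Hence $|r|(\alpha\beta)^{-1/6}\le(2Br^2)^{1/3}=n^{-1/3+o(1)}$. The expectation for one coordinate is therefore at most
$$1+\sum_{j\ge4}\left(4\ell\,n^{-1/3+o(1)}\right)^j=1+n^{-4/3+o(1)}.$$
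Raise this to the power $d\le n$. ∎

**Lemma 13.** *We have*
$$\mathbb EY^2\le\mathbb EY+(1+o(1))(\lambda^\ell g/\ell)^2+C\ell^4\max(1,\lambda)^{2\ell}e^{-\kappa/2}.$$

*Proof.* The pairs with $\pi=\pi'$ contribute at most $\mathbb EY$, because $F_\pi\le1$. For all other pairs we apply Lemma 10. If the supports are disjoint, then $F_\pi^J$ and $F_{\pi'}^J$ are independent. These pairs give the second term.

Now suppose that $\pi\ne\pi'$ and that their supports $S,S'$ share $s\ge1$ vertices. The shared vertices and shared arcs form disjoint directed paths $R_1,\dots,R_k$, where $k\ge1$.

Let $\Gamma$ have an edge $(a_v,b_v)$ for each $v\in S\cup S'$, and an edge $(a_w,b_v)$ for each arc $v\to w$ of either cycle. This graph satisfies the hypotheses of Lemma 12. Changing measure to $Q$, and restricting to finite scores,
$$\mathbb E[F^J_\pi F^J_{\pi'}]\le\eta^{d(2\ell-s)}\,\mathbb E_Q\exp\Big(2\sum_{v\in S\cup S'}X_{vv}+D+D'-\Lambda\Big).$$
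Here $D,\Lambda$ belong to $\pi$, and $D'$ belongs to $\pi'$.

In $2\sum X_{vv}+D+D'$, a shared vertex has coefficient $0$ and a shared arc has coefficient $2$. Every other edge of $\Gamma$ has coefficient $1$. So the exponent equals
$$\sum_{(a,b)\in\Gamma}X(a,b)-\sum_{i=1}^kT(R_i)-\Lambda\le\sum_{(a,b)\in\Gamma}X(a,b)-\frac{k\kappa}2 ,$$
by the definition of $\Lambda$. Lemma 12 now gives
$$\mathbb E[F^J_\pi F^J_{\pi'}]\le2\eta^{d(2\ell-s)}e^{-k\kappa/2}.$$

There are at most $n^\ell$ choices of $\pi$. Given $\pi$, $s$ and $k$, there are at most $\ell^{2k}$ choices of the paths. There are then at most $\ell^k$ choices of their positions in $\pi'$, and at most $n^{\ell-s}$ choices of the other vertices of $\pi'$. So the overlapping pairs contribute at most
$$C\sum_{s=1}^\ell\lambda^{2\ell-s}\sum_{k\ge1}\left(\ell^3e^{-\kappa/2}\right)^k .$$
Since $\ell^3e^{-\kappa/2}\to0$ by Lemma 9, this gives the third term. ∎

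### 6.4 Proof of Theorem 1, converse part

When $\tau$ is large we use the argument of [1]. A permutation of the isolated vertices of $G_a\cap G_b$ preserves every common edge, so it has $\Delta(\pi)\ge0$. Under positive correlation, $k$ isolated vertices therefore give $Z\ge k!$.

The intersection graph is $ER(n,p_{11})$. If $np_{11}=\log n+x$ with $x$ fixed, its number of isolated vertices tends in law to a Poisson variable of mean $e^{-x}$ [13]. By monotonicity in $p_{11}$ and Lemma 3(c), under positive correlation,
$$np_{11}-\log n\to-\infty\ \Longrightarrow\ P^*\to0,\qquad np_{11}\le\log n+O(1)\ \Longrightarrow\ \limsup P^*<1.\tag{11}$$

**Part 2.** Assume $\zeta\to-\infty$, so that $nq<\log n$. There are four cases.

*Case 1: $nq\le\frac1{100}\log n$ and $\tau<2$.* Then $L\le5$, so $\rho^2\le(\log n)/n$ by Lemma 1. Hence $\mathbb EW(\mathrm{id})=(1+\rho^2)^N\le n^{n/2}$. Markov's inequality and Lemma 3(b) give $P^*\to0$.

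*Case 2: $nq\le\frac1{100}\log n$ and $\tau\ge2$.* Lemma 2(b) gives $p_{11}\le5q$, and (11) applies.

*Case 3: $\tau\ge c\log n$.* Lemma 2(b) gives $\nu=O(1)$ and $np_{11}\le nq+O(1)$. The first bound forces $nq-\log n\to-\infty$, so (11) applies.

*Case 4: $nq\ge\frac1{100}\log n$ and $B=o(\log n)$.* Take
$$\ell=\left\lceil\frac{\log n\,\log\log n}{B}\right\rceil ,$$
so that (7) holds. Lemma 11 gives $g\ge(\log n)^{-C}$.

We have $\nu_*\le C(\log n)/B$. This follows from Lemma 2(b) when $\tau\ge2$, and from the definition of $\nu_*$ otherwise. Since $\log\eta=-q+O(q^2)$,
$$\log\lambda\ge\log n-nq-O(nq^2)\ge\frac{|\zeta|}{2\nu_*}\ge\frac{c|\zeta|B}{\log n}.$$
Thus $\lambda\ge1$ and $\lambda^\ell\ge(\log n)^{c|\zeta|}$. By (10), $\mathbb EY\to\infty$. By Lemma 13,
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le1+o(1)+\frac{C\ell^6e^{-\kappa/2}}{g^2}.$$
The last term is $o(1)$, because $\kappa/\log\log n\to\infty$. By Chebyshev's inequality, $Y\to\infty$ in probability. Now (8) and Lemma 3(c) give $P^*\to0$.

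**Part 3.** If $nq\le\frac12\log n$, then $P^*\to0$ by part 2. So assume $nq\ge\frac12\log n$. If $nq\ge3\log n$, then $\gamma\to\infty$ by Lemma 1. If $nq\le3\log n$ and $\tau\to\infty$, then $\gamma\to\infty$ by Lemmas 2(c) and 1. In both cases the bound is trivial. In the remaining case $L$ is bounded, and Lemmas 3(b) and 4 give $P^*\le\Phi(\gamma)+o(1)$.

Part 3 and Section 5.3 together give part 1. ∎

### 6.5 Proof of Theorem 2

By Theorem 1, it remains to show that $\limsup P^*<1$ when $\nu=O(1)$ and $nq=\log n+O(1)$. If $\tau\ge c\log n$, this follows from Lemma 2(b) and (11). So assume $B=o(\log n)$ and take $\ell=2$. Then $\lambda=\Theta(1)$. We show that $g\ge c$.

We have $(h(0,1)-1)(h(1,0)-1)=r^2$. After exchanging the two graphs if necessary, $h(0,1)\to1$. By (5),
$$\frac\nu n=\eta^2(1-\alpha)\,h(0,0)\,h(0,1)\,\frac{\tilde P(1,1)\tilde P(1,0)}{\tilde P(1,1)+\tilde P(1,0)} .$$
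So some cell has $\tilde P$-mass $O(1/n)$. Call a pair of rows *plain* if it avoids this cell and has $|X-\kappa|\le\kappa/6$. By Lemma 9 and Chebyshev's inequality,
$$\tilde P[\text{plain}]\ge(1-O(1/n))^d-o(1)\ge c .$$

Suppose that all four pairs of rows of a transposition are plain. Then $T(R)\ge\kappa/2$ for every path, so $\Lambda=0$. The tables of cell counts before and after the transposition have the same margins, and both vanish in the avoided cell. So the tables are equal, and $D=0$.

Consider the matrix with entries $\sqrt{Q_a^{\otimes d}(a)Q_b^{\otimes d}(b)}\,H(a,b)\mathbf 1\{(a,b)\text{ plain}\}$. The trace argument of Lemma 11, now without heights, gives $g\ge\tilde P[\text{plain}]^4\ge c$.

By (10) and Lemma 13, $\mathbb EY\ge c$ and $\mathbb EY^2\le C(\mathbb EY)^2$. The Paley–Zygmund inequality gives $P[Y\ge c]\ge c$. The claim follows from (8) and Lemma 3(c). ∎

## 7. Negative Correlation

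For sparse graphs with significant negative correlation, [1] placed the threshold for $np_{10}p_{01}$ between $\log n$ and $2\log n$. In contrast to the positive case, the upper value is the correct one.

**Corollary 3.** *Suppose $p_{00}\to1$ and $p_{11}p_{00}/(p_{10}p_{01})\to0$, and fix $\delta>0$. If $np_{10}p_{01}\ge(2+\delta)\log n$, then $P^*\to1$. If $np_{10}p_{01}\le(2-\delta)\log n$, then $P^*\to0$.*

*Proof.* Here $q\sim p_{10}p_{01}\sim p_{1*}p_{*1}$ and $L(1,1)\to0$. So the cell $(1,1)$ contributes $(1+o(1))q$ to $I=\mathbb E_0f(L)$. Every other cell contributes at most $(p_{11}p_{00}-p_{10}p_{01})^2/(p_{x*}p_{*y})=o(q)$. Thus $I\sim q$, and Corollary 1 applies. ∎

The global obstruction can also be the binding one under positive correlation. Let $G_a\sim ER(n,\frac12)$, and let $G_b$ keep each edge of $G_a$ independently with probability $s\to0$. Then $q=s/4$ and $I\sim(s/2)\log2$. By Corollary 1, the threshold is $ns=(4/\log2)\log n$, whereas $nq=\log n$ would give $ns=4\log n$. So the formula of Theorem 3 does not extend to asymmetric subsampling.

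## 8. Conclusion

For every correlated Erdős–Rényi model, exact recovery is governed by one local and one global condition. We located the local condition within a window of order $1/\nu_*$ in $nq$. Above that window, the optimal success probability is $\Phi(\gamma)+o(1)$.

We have not determined the limit of $P^*$ when $\zeta$ stays bounded. For bounded $\nu$, Theorem 2 shows that it is less than one. For $\nu\to\infty$, it would be interesting to know whether $P^*$ jumps at a particular value of $\zeta$. Another question is whether the argument of Section 6 extends to Gaussian or other edge weights.
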